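\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Asymptotic stability of ground states on quantum graphs]{Asymptotic stability of large-mass ground states on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on an unbounded quantum graph with Neumann--Kirchhoff conditions and no external potential. If the graph has a pendant edge, its ground states of large mass are close to one half of a soliton. The half-soliton itself is not asymptotically stable in the energy space. We prove that the ground states on the graph are, provided that the free Laplacian satisfies an observability inequality on the compact core. The inequality holds for every tree with one pendant edge, and for almost all edge lengths on a family of graphs with arbitrarily many cycles. The spectral properties of the linearization are proved, not assumed: a vertex of degree at least three removes the threshold resonance of the half-soliton and creates no internal mode.
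\end{abstract}

\maketitle

\section{Introduction}

We consider the long-time dynamics of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\Psi_t+\Delta\Psi+2|\Psi|^2\Psi=0
\end{equation}
on a connected metric graph $\Gamma$. The graph has finitely many edges and no vertices of degree two. Among the edges are $J\ge1$ half-lines, each identified with $[0,\infty)$, and $f_j$ denotes the restriction of a function $f$ to the $j$-th half-line. The bounded edges form the \emph{core} $K$. A vertex of degree one is called \emph{terminal}, and a bounded edge that ends at such a vertex is called \emph{pendant}.

At each vertex $v$ we impose the \emph{Neumann--Kirchhoff (NK) conditions}
\begin{equation}\label{nk}
\Psi\ \text{is continuous at }v,\qquad \sum_{e\sim v}\partial_e\Psi(v)=0,
\end{equation}
where $\partial_e$ is the derivative along $e$ pointing away from $v$. We write $H^1(\Gamma)$ for the continuous functions with finite $H^1$ norm, and $H^2_{\rm NK}(\Gamma)$ for the edgewise $H^2$ functions that satisfy \eqref{nk}. Equation \eqref{nls} is globally well-posed in $H^1(\Gamma)$, see \cite{CFN}. Its solutions are $C^1$ in time with values in the dual of $H^1(\Gamma)$, and they conserve
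\[
E(\Psi)=\|\Psi'\|_{L^2}^2-\|\Psi\|_{L^4}^4,\qquad M(\Psi)=\|\Psi\|_{L^2}^2 .
\]

A standing wave $\Psi=e^{i\omega t}\Phi$ with a real profile $\Phi\in H^2_{\rm NK}(\Gamma)$ satisfies
\begin{equation}\label{stat}
-\Delta\Phi+\omega\Phi-2\Phi^3=0,\qquad \omega=\epsilon^2>0 .
\end{equation}
A \emph{ground state} is a minimizer of $E$ at fixed mass $M$. Let $e_0=[0,\ell]$ be a pendant edge with its terminal vertex at $0$. We call a solution of \eqref{stat} an \emph{edge-localized state on $e_0$} if
\begin{equation}\label{localized}
\Phi>0\ \text{ on }\Gamma,\qquad \Phi\le \epsilon/4\ \text{ on }\Gamma\setminus e_0 .
\end{equation}

The stationary theory is well developed, see the review \cite{KNP}. Edge-localized states exist on every pendant edge for large $\epsilon$. They were constructed by matching Dirichlet-to-Neumann maps in \cite{BMP}. The construction was simplified in \cite{KP}, where the Morse index was also computed, and a variational construction is given in \cite{AST19}. If $\Gamma$ has a pendant edge, ground states exist for all large masses \cite[Proposition 4.1]{AST16}. They are edge-localized on a pendant edge, as we recall in Lemma \ref{lem-ground}.

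Much less is known about \emph{asymptotic stability}, that is, about the convergence of nearby solutions to a standing wave. It was posed as an open problem for graphs by Noja \cite{Noja}. A conditional result for star graphs was obtained in \cite{LZ} by the method of Buslaev and Perelman, which relies on hypotheses about the linearized operator and does not reach the cubic power. The line with an attractive delta potential was treated in \cite{CM19} for small solitons and in \cite{MMS} under a spectral assumption. The recent dynamical results of \cite{CN} on graphs with a nontrivial core concern orbital stability and confinement. To our knowledge, asymptotic stability of a ground state of \eqref{nls}--\eqref{nk} in the energy space has not been proved on any graph.

There are two obstacles. First, the ground states of large mass converge after rescaling to the half-soliton $\sech x$ on $[0,\infty)$, \emph{for which the statement is false}. Even two-soliton breathers come arbitrarily close to it in $H^1$, and its linearization has a threshold resonance, see \cite{CM,Martel}. Accordingly, the results on the line require either weighted data \cite{CP,Li,LL} or a modified nonlinearity \cite{CM,Martel,Rialland}. Second, waves of high frequency can remain on a cycle of $\Gamma$ for a very long time, so dispersive estimates of the kind used on the line cannot be expected.

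\emph{We show that the geometry of the graph alone makes the edge-localized states of the cubic equation asymptotically stable in $H^1(\Gamma)$.} Our only hypothesis concerns the free Laplacian. It says that a wave in the core can be detected from the half-lines.

\begin{assumption}\label{ass}
There are $C,\gamma>0$ such that
\begin{equation}\label{obs}
\|f\|_{L^2(K)}\le \frac{C}{(1+k)^{\gamma}}\Big(\|f''+k^2f\|_{L^2(K)}+\sum_{j=1}^J\big[(1+k)|f_j(0)|+|f_j'(0)|\big]\Big)
\end{equation}
for every $k\ge0$ and every edgewise $H^2$ function $f$ that satisfies \eqref{nk} at all vertices, except possibly at the terminal vertex of $e_0$.
\end{assumption}

Linearizing \eqref{nls} with $\Psi=e^{i\omega t}(\Phi+fe^{-i\lambda t}+\bar g e^{i\lambda t})$, $\lambda\in\R$, gives $\calL(\lambda)w=0$ for $w=(f,g)$, where
\begin{equation}\label{pencil}
\calL(\lambda)=\begin{pmatrix}-\Delta+\omega-\lambda-4\Phi^2&-2\Phi^2\\-2\Phi^2&-\Delta+\omega+\lambda-4\Phi^2\end{pmatrix}
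\end{equation}
with the NK conditions on both components. We also use
\[
L_+=-\Delta+\omega-6\Phi^2,\qquad L_-=-\Delta+\omega-2\Phi^2 .
\]
Our first theorem excludes internal modes, threshold resonances and embedded eigenvalues.

\begin{theorem}\label{thm-spec}
Let $e_0$ be a pendant edge of $\Gamma$. There is $\epsilon_0>0$ such that every edge-localized state $\Phi$ on $e_0$ with $\epsilon\ge\epsilon_0$ has the following properties.
\begin{enumerate}
\item We have $\langle L_+a,a\rangle\ge\frac{\omega}{6}\|a\|_{L^2}^2$ for all real $a\in H^1(\Gamma)$ orthogonal to $\Phi$ in $L^2$. The operator $L_+$ is invertible, and $\langle L_+^{-1}\Phi,\Phi\rangle<0$.
\item The equation $\calL(\lambda)w=0$ has no nonzero $L^2$ solution if $0<|\lambda|<\omega$, and no nonzero bounded solution if $|\lambda|=\omega$.
\item Under Assumption \ref{ass}, it has no nonzero $L^2$ solution if $|\lambda|>\omega$.
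\end{enumerate}
\end{theorem}

By part (1) and the implicit function theorem, $\Phi$ lies on a smooth curve $\omega\mapsto\Phi_\omega$ of solutions of \eqref{stat}, defined for $\omega$ near $\epsilon^2$. The next theorem is the main result.

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass} hold, and let $\Phi$ be an edge-localized state on $e_0$ with $\epsilon\ge\epsilon_0$. For every small $\delta>0$ there is $\delta'>0$ with the following property. If $\Psi$ solves \eqref{nls} and $\|\Psi(0)-\Phi\|_{H^1(\Gamma)}<\delta'$, then there are a frequency $\omega_+$ with $|\omega_+-\epsilon^2|\le\delta$ and a real function $\theta\in C^1([0,\infty))$ such that
\begin{equation}\label{conv}
e^{-i\theta(t)}\Psi(t)\to\Phi_{\omega_+}\quad\text{as }t\to\infty,
\end{equation}
uniformly on compact subsets of $\Gamma$.
\end{theorem}

\begin{remark}
The convergence is local because mass can escape along the half-lines. The perturbation is not required to have any symmetry or any decay beyond membership in $H^1(\Gamma)$.
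\end{remark}

For two classes of graphs we verify Assumption \ref{ass} and obtain an unconditional statement.

\begin{theorem}\label{thm-ground}
Let $\Gamma$ have a pendant edge and belong to one of the following classes.
\begin{enumerate}
\item[(a)] $\Gamma$ is a tree with exactly one pendant edge. The edge lengths are arbitrary.
\item[(b)] $K$ has no loops and no multiple edges, every non-terminal vertex carries a half-line, and every path between two terminal vertices has at least four edges. The edge lengths lie outside a certain set of Lebesgue measure zero.
\end{enumerate}
Then there is $\mu_0$ such that every ground state of mass $\mu\ge\mu_0$ is asymptotically stable in the sense of Theorem \ref{thm-main}.
\end{theorem}

\begin{remark}
To prove Theorem \ref{thm-spec} we cut the graph at the vertex where $e_0$ is attached, as was done in \cite{BMP,KP} for the stationary equation and in \cite{KP} for the Morse index of $L_+$. We apply the cut to $\calL(\lambda)$ at the threshold $\lambda=\omega$. After rescaling, $e_0$ has length $L=\epsilon\ell$. The Dirichlet-to-Neumann relation at the vertex pushes the squared profile below $\sech^2x$ by an amount of order $e^{-2L}$ along almost the whole edge. On the resonance of the half-soliton, this raises the quadratic form by an amount of order $Le^{-2L}$, whereas the rest of the graph can lower it only by $\mathcal O(e^{-2L})$. For the effect of a perturbed nonlinearity on the same resonance, see \cite{CG,Martel}.
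\end{remark}

\begin{remark}
The proof of Theorem \ref{thm-main} uses the large-scale virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM}, see also \cite{Martel}. Following Cuccagna and Maeda \cite{CM}, we close it with a linear estimate for a truncation of the solution. Cycles are accommodated by two changes. The virial weight vanishes on the core, and Kato smoothing is replaced by an inequality for compactly supported functions at real frequencies. The passage from such an inequality to a time-dependent one is familiar from control theory \cite{BZ}.
\end{remark}

Section \ref{sec-prelim} describes the profile, the linearization at the half-soliton, and the ground states. Theorems \ref{thm-spec} and \ref{thm-main} are proved in Sections \ref{sec-spec} and \ref{sec-dyn}. The examples of Section \ref{sec-ex} complete the proof of Theorem \ref{thm-ground} and indicate which cases are not covered.

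\section{Preliminary results}\label{sec-prelim}

Put $\Phi(x)=\epsilon U(\epsilon x)$. Then
\begin{equation}\label{scaled}
-\Delta U+U-2U^3=0
\end{equation}
on the graph $\Gamma_\epsilon$ whose edges are those of $\Gamma$ stretched by the factor $\epsilon$. In Sections \ref{sec-spec} and \ref{sec-dyn} we work on $\Gamma_\epsilon$, and the operators $\calL(\lambda)$ and $L_\pm$ are taken with $(\omega,\Phi)=(1,U)$. The pendant edge becomes $[0,L]$ with $L=\epsilon\ell$. It meets the rest of the graph, denoted by $\Gamma'$, at a vertex $v$. The graph $\Gamma'$ is connected, and $v$ has degree at least two in it. We take $\epsilon$ so large that all edges of $\Gamma_\epsilon$ have length at least $4$.

In this section and the next, the positive constants $c,C$ depend only on $\Gamma$. We write $a\asymp b$ for $cb\le a\le Cb$, and we set $Q(x)=\sech x$.

The first lemma compares $U$ with $Q$. Sharper forms of the Dirichlet-to-Neumann estimate \eqref{dtn} below are given in \cite{BMP,KP}, but the rough form is enough here.

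\begin{lemma}\label{lem-profile}
For large $\epsilon$ there is a number $\beta\asymp e^{-2L}$ such that
\begin{equation}\label{plateau}
U(x)\asymp e^{-x},\qquad c\beta-C\beta e^{-2x}\le Q(x)^2-U(x)^2\le C\beta,\qquad x\in[0,L].
\end{equation}
Moreover, $\|U\|_{H^1(\Gamma')}+\|U\|_{L^\infty(\Gamma')}\le Ce^{-L}$, and $U_j(x)\le Ce^{-L-x}$ on the half-lines.
\end{lemma}

\begin{proof}
Let $p=U(L)$ and $q=-U'(L)$ be the Dirichlet and Neumann data on the pendant edge. Multiplying \eqref{scaled} by $U$, integrating over $\Gamma'$ and using \eqref{nk} at $v$, we obtain
\[
pq=\int_{\Gamma'}\big[(U')^2+(1-2U^2)U^2\big].
\]
By \eqref{localized}, $1-2U^2\ge7/8$ on $\Gamma'$. At least two segments of length $2$ with disjoint interiors start at $v$ in $\Gamma'$, and on each of them $\int[(U')^2+U^2]\ge p^2\tanh2$. In the other direction, $U$ minimizes the positive form $\int_{\Gamma'}[(\phi')^2+(1-2U^2)\phi^2]$ among functions with $\phi(v)=p$, and we may compare it with a tent function of radius $1$. Hence
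\begin{equation}\label{dtn}
\tfrac32\,p\le q\le Cp,\qquad \|U\|_{H^1(\Gamma')}\le Cp .
\end{equation}

On $[0,L]$ the quantity $\beta=(U')^2-U^2+U^4$ is constant, and \eqref{dtn} gives $\beta=q^2-p^2+p^4\asymp p^2$. In particular $\beta>0$. With $U_0=U(0)$ we have $\beta=U_0^4-U_0^2$, so $1<U_0\le C$ and
\[
(U')^2=(U_0^2-U^2)(U^2+U_0^2-1).
\]
Since $U''(0)<0$, the function $U$ decreases on $[0,L]$. Write $U=U_0\sech s$, where $s=s(x)$ increases from $s(0)=0$. Then
\[
(s')^2-1=\beta U_0^{-2}+\beta U^{-2}\asymp\beta e^{2s}.
\]
This quantity is bounded, because $U\ge p$. Therefore $1-1/s'\asymp\beta e^{2s}$, and integration in $s$ gives
\[
s-x\asymp\beta(e^{2s}-1),\qquad 0\le s-x\le C .
\]
It follows that $U\asymp e^{-x}$, $p\asymp e^{-L}$ and $\beta\asymp e^{-2L}$. The difference
\[
Q(x)^2-\sech^2s=\int_x^s2\sech^2y\,\tanh y\,dy
\]
lies in $[0,C\beta]$, and it is at least $c\beta$ for $x\ge1$. Also $U^2-\sech^2s=\beta U_0^{-2}\sech^2s$ lies in $[0,C\beta e^{-2x}]$. This proves \eqref{plateau}.

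The bounds on $\Gamma'$ follow from \eqref{dtn} and the Sobolev inequality. On a half-line, $U_j(x)=\sech(x+a_j)$, and $a_j>0$ because $U_j\le1/4$.
\end{proof}

For a real pair $w=(f,g)$, the quadratic form of $\calL(\lambda)$ is
\[
B_\lambda[w]=\int_{\Gamma_\epsilon}\big[(f')^2+(g')^2+(1-\lambda)f^2+(1+\lambda)g^2-4U^2P(w)\big],
\]
where $P(w)=f^2+fg+g^2\ge0$. In the variables $a=f+g$ and $b=f-g$,
\begin{equation}\label{ab}
2B_\lambda[w]=\langle L_+a,a\rangle+\langle L_-b,b\rangle-2\lambda\langle a,b\rangle .
\end{equation}
The form $B_1$ extends continuously to the Hilbert space $\calX(\Gamma_\epsilon)$ of continuous, locally $H^1$ real pairs with
\[
\|w\|_{\calX}^2=f(0)^2+\int\big[(f')^2+(g')^2+2g^2\big]<\infty ,
\]
where $f(0)$ is the value at the terminal vertex of the pendant edge. Compactly supported pairs are dense in this space.

A superscript $0$ marks the corresponding operators and forms for the profile $Q$ on $\R_+=[0,\infty)$, with the Neumann condition at $0$. The resonance of the half-soliton is
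\[
w_*=(\tanh^2x,\,-\sech^2x).
\]

\begin{lemma}\label{lem-model}
For $\lambda>0$ the equation $\calL^0(\lambda)w=0$ has no nonzero solution in $L^2(\R_+)$. There is a decomposition
\[
\calX(\R_+)=\calX_-\oplus\R w_*\oplus\calX_+,\qquad \dim\calX_-\le1,
\]
such that $B^0_1[\alpha w_*+z]\ge c\|z\|_\calX^2$ for all $\alpha\in\R$ and $z\in\calX_+$.
\end{lemma}

\begin{proof}
We use the explicit solutions found by Kaup \cite{Kaup}, which can be checked by substitution. With $\kappa=\sqrt{1-\lambda}$ and $\nu=\sqrt{1+\lambda}$, they are
\[
w_1=e^{-\kappa x}\big((\kappa+\tanh x)^2,\,-Q^2\big),\qquad w_2=e^{-\nu x}\big(-Q^2,\,(\nu+\tanh x)^2\big).
\]
They satisfy $w_1'(0)=\kappa(\nu^2,1)$ and $w_2'(0)=\nu(1,\kappa^2)$. Since $Q^2$ decays exponentially, the solutions of the differential equation behave at infinity like those of the constant coefficient system. For $0<\lambda<1$ the $L^2$ solutions are therefore spanned by $w_1$ and $w_2$, and $\det(w_1'(0),w_2'(0))=-\kappa\nu\lambda^2\ne0$. For $\lambda\ge1$ they are spanned by $w_2$, and $w_2'(0)\neq0$. This proves the first statement. For $\lambda=1$ the solutions in $\calX(\R_+)$ are spanned by $w_1=w_*$ and $w_2$, so the kernel of $B_1^0$ is $\R w_*$.

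Below the essential spectrum $[1,\infty)$, the operator $L_+^0$ has only the simple eigenvalue $-3$. The operator $L^0_-$ has only the simple eigenvalue $0$, with the normalized eigenfunction $Q$. Also $L_+^0(Q+xQ')=-2Q$. By \eqref{ab} and second order perturbation theory, the zero eigenvalue of $\calL^0(0)$ moves to
\[
-\lambda^2\langle(L_+^0)^{-1}Q,Q\rangle+\mathcal O(\lambda^3)=\tfrac14\lambda^2+\mathcal O(\lambda^3).
\]
Thus $\calL^0(\lambda)$ has exactly one negative eigenvalue for small $\lambda>0$. This remains true for all $\lambda\in(0,1)$, because the kernel is trivial and the essential spectrum is $[1-\lambda,\infty)$. Letting $\lambda\to1$ and using density, we see that $B_1^0$ is not negative definite on any plane in $\calX(\R_+)$. Finally, $B_1^0$ differs from $\|\cdot\|_\calX^2$ by a compact form, so the spectral theorem provides the decomposition.
\end{proof}

The last lemma is a standard consequence of concentration compactness, compare \cite{AST19,BMP}. We include a proof in order to obtain the precise condition \eqref{localized}.

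\begin{lemma}\label{lem-ground}
Let $\Gamma$ have a pendant edge. Up to a constant phase, every ground state of sufficiently large mass $\mu$ is an edge-localized state on some pendant edge, and $\epsilon/\mu\to1$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{AST15}. Ground states are positive up to a constant phase. On every unbounded graph, $E\ge-M^3/3$. On the line and on every star graph with at least two half-lines, $E\ge-M^3/12$. On $\R_+$, the only nonnegative function with $M=1$ and $E=-1/3$ is $Q$.

Let $\mu_nV_n(\mu_nx)$ be positive ground states of mass $\mu_n\to\infty$. Then $M(V_n)=1$ on $\Gamma_{\mu_n}$. Comparison with a truncation of $Q$ on a pendant edge gives $E(V_n)\to-1/3$. The inequality $\|V\|_{L^\infty}^2\le2\|V\|_{L^2}\|V'\|_{L^2}$ shows that $V_n$ is bounded in $H^1$. Moreover $\|V_n\|_{L^\infty}^2\ge\|V_n\|_{L^4}^4\ge1/4$ for large $n$.

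Pass to a subsequence. Let $o_n$ be a vertex at bounded distance from a maximum point of $V_n$ if there is such a vertex, and the maximum point itself otherwise. The balls of any fixed radius around $o_n$ are eventually those of a star graph with $m\ge1$ half-lines. On this star graph $V_n$ converges, weakly in $H^1_{\rm loc}$ and locally uniformly, to a function $V$ of mass $s\in(0,1]$.

Let $\chi_n$ be a $1$-Lipschitz function which vanishes within distance $r_n$ of $o_n$ and equals $1$ beyond distance $r_n+1$. If $r_n\to\infty$ slowly enough, then $M(\chi_nV_n)\to1-s$ and $E(V_n)\ge E(V)+E(\chi_nV_n)+o(1)$. Hence
\[
-\tfrac13\ge E(V)-\tfrac13(1-s)^3\ge-\tfrac13\big[s^3+(1-s)^3\big].
\]
This forces $s=1$ and $E(V)=-1/3$, so $m=1$ and $V=Q$. Thus $o_n$ is a terminal vertex, and $\chi_nV_n\to0$ in $L^2$ and in $L^\infty$. The frequency of $V_n$ equals $\|V_n\|_{L^4}^4-E(V_n)$, which tends to $2/3+1/3=1$. Since the original sequence was arbitrary, the lemma follows.
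\end{proof}

\section{Linearization at edge-localized states}\label{sec-spec}

This section contains the proof of Theorem \ref{thm-spec}. Exchanging $f$ and $g$ reverses the sign of $\lambda$, and $\calL(\lambda)$ has real coefficients. We may therefore take $\lambda\ge0$ and $w$ real. Parts (1) and (2) both follow from a count of the Morse index at the threshold.

\begin{proposition}\label{prop-index}
For large $\epsilon$, the form $B_1$ is positive definite on a subspace of $\calX(\Gamma_\epsilon)$ of codimension at most one.
\end{proposition}

\begin{proof}
Given $w=(f,g)\in\calX(\Gamma_\epsilon)$, define $\tilde w\in\calX(\R_+)$ by
\[
\tilde w=w\ \text{ on }[0,L],\qquad \tilde w(x)=\big(f(v),\,g(v)e^{-\sqrt2(x-L)}\big)\ \text{ for }x>L .
\]
The condition $\tilde w=\alpha w_*+z$ with $\alpha\in\R$ and $z\in\calX_+$ defines a subspace of codimension at most one. Let $w$ belong to this subspace, and put
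\[
D=\int_{\Gamma'}\big[(f')^2+(g')^2+2g^2\big].
\]

The part $x>L$ contributes at most $\sqrt2\,g(v)^2$ to $B_1^0[\tilde w]$. Two unit segments of $\Gamma'$ at $v$ give $D\ge2\sqrt2\tanh(\sqrt2)\,g(v)^2$, so this contribution is at most $2D/3$. On $\Gamma'$ we have $f(x)^2\le2f(v)^2+2\,{\rm dist}(x,v)D$, and the core of $\Gamma_\epsilon$ has diameter at most $CL$. Lemma \ref{lem-profile} therefore yields
\[
4\int_{\Gamma'}U^2P(w)\le C\beta f(v)^2+C\beta LD .
\]
Since $\beta L\to0$, we obtain for large $\epsilon$
\begin{equation}\label{split}
B_1[w]\ge B_1^0[\tilde w]+4\int_0^L(Q^2-U^2)P(w)\,dx-C\beta f(v)^2+\tfrac14D .
\end{equation}

On $[0,L]$ we have $|z|\le C\sqrt L\,\|z\|_\calX$ and $|P(w)-\alpha^2P(w_*)|\le C(|\alpha||z|+|z|^2)$. Furthermore, $P(w_*)\to1$ as $x\to\infty$, so \eqref{plateau} gives
\[
\int_0^L(Q^2-U^2)P(w_*)\,dx\ge c\beta L-C\beta .
\]
We insert these bounds and Lemma \ref{lem-model} into \eqref{split}:
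\[
B_1[w]\ge c\|z\|_\calX^2+c\beta L\alpha^2+\tfrac14D-C\beta\big(\alpha^2+L^{3/2}|\alpha|\,\|z\|_\calX+L^2\|z\|_\calX^2\big).
\]
The mixed term is at most $\frac c2\beta L\alpha^2+C\beta L^2\|z\|_\calX^2$. Since $L\to\infty$ and $\beta L^2\to0$, it follows that
\[
B_1[w]\ge c\big(\|z\|_\calX^2+\beta L\alpha^2+D\big).
\]
The right side vanishes only for $w=0$, because $\Gamma'$ is connected.
\end{proof}

\subsection{The spectral gap and the threshold}

By Proposition \ref{prop-index}, there is no plane in $\calX(\Gamma_\epsilon)$ on which $B_1\le0$. On the other hand, $\langle L_+U,U\rangle=-4\int U^4$, so $B_1[(U,U)]<0$.

A bounded solution of $\calL(1)w=0$ has $f'$ and $g$ exponentially decaying. It thus belongs to $\calX(\Gamma_\epsilon)$, and by density it lies in the kernel of $B_1$. If it were nonzero, it would span together with $(U,U)$ a plane on which $B_1\le0$. This excludes a threshold resonance.

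The pair $w_0=(U,-U)$ satisfies
\begin{equation}\label{phase}
\calL(\lambda)w_0=-\lambda(U,U).
\end{equation}
In particular $B_1[w_0]=0$. If $w\in H^1$ and $\langle f+g,U\rangle=0$, then $w$ is $B_1$-orthogonal to $w_0$. Considering the plane spanned by $w$ and $w_0$, we conclude that
\begin{equation}\label{constrained}
B_1[w]>0\quad\text{if }\langle f+g,U\rangle=0\text{ and }w\notin\R w_0 .
\end{equation}

Take $a\perp U$ and $b=a/5$ in \eqref{ab}. For large $\epsilon$ we have $L_-=L_++4U^2\le L_++5$, so \eqref{constrained} gives
\[
\tfrac{26}{25}\langle L_+a,a\rangle\ge\tfrac15\|a\|^2_{L^2}.
\]
Thus $L_+\ge1/6$ on $U^\perp$, and $L_+$ is negative on $U$. It follows that $L_+$ has no kernel, and hence is invertible. The function $y=L_+^{-1}U$ is $L_+$-orthogonal to $U^\perp$. It does not belong to $U^\perp$, since otherwise $\langle L_+y,y\rangle=0$. Hence $H^1=\R y\oplus (H^1\cap U^\perp)$, and the existence of a negative direction forces $\langle L_+y,y\rangle=\langle y,U\rangle<0$. This proves part (1).

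Since $U>0$ and $L_-U=0$, we have $L_-\ge0$ and $\ker L_-=\R U$. Therefore $B_0[w]\ge0$ whenever $\langle f+g,U\rangle=0$. Suppose that $\calL(\lambda)w=0$ with $0<\lambda<1$ and $w\in L^2$. Pairing with $w_0$ and using \eqref{phase}, we get $\langle f+g,U\rangle=0$. Then
\[
0=B_\lambda[w]=(1-\lambda)B_0[w]+\lambda B_1[w].
\]
By \eqref{constrained}, $w\in\R w_0$, and \eqref{phase} gives $w=0$. This completes the proof of part (2).

\subsection{Embedded eigenvalues}

After rescaling, \eqref{obs} holds on $\Gamma_\epsilon$ with $C$ replaced by $C\epsilon^2$. Suppose that part (3) fails along a sequence $\epsilon\to\infty$. Then there are $k>0$ and $w\in H^2_{\rm NK}$, both depending on $\epsilon$, with $\calL(1+k^2)w=0$ and $\|w\|_{L^\infty}=1$. The equations are
\begin{equation}\label{system}
-f''-k^2f=S_1,\qquad -g''+(2+k^2)g=S_2,
\end{equation}
where $S_1=4U^2f+2U^2g$ and $S_2=2U^2f+4U^2g$ are bounded by $6U^2$.

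The inverse of $-\Delta+2+k^2$ preserves positivity, and $(-\Delta+2+k^2)U\ge(1+k^2)U$. Hence
\begin{equation}\label{g-bound}
|g|\le CU/(1+k^2).
\end{equation}
On each half-line, $f_j$ tends to zero, so
\begin{equation}\label{volterra}
f_j(x)=-\int_x^\infty\frac{\sin k(y-x)}{k}\,S_1(y)\,dy .
\end{equation}
Since $(1+k)|\sin ks|/k\le1+s$ for $s\ge0$, Lemma \ref{lem-profile} gives $(1+k)|f_j|+|f_j'|\le Ce^{-2L}$.

Define $\tilde f=f$ on $\Gamma'$ and $\tilde f=f+h$ on $[0,L]$, where
\[
h(x)=\int_x^L\frac{\sin k(y-x)}{k}\,S_1(y)\,dy,\qquad |h(x)|\le\frac{Ce^{-2x}}{1+k}.
\]
As $h(L)=h'(L)=0$, the function $\tilde f$ satisfies \eqref{nk} except at the terminal vertex of the pendant edge. The expression $\tilde f''+k^2\tilde f$ vanishes on $[0,L]$, and its $L^2(\Gamma')$ norm is at most $Ce^{-2L}$. By Assumption \ref{ass}, the $L^2$ norm of $\tilde f$ on the core is at most $C\epsilon^2e^{-2L}$. On a unit interval, variation of constants gives
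\[
\|\phi\|_{L^\infty}\le C\big(\|\phi\|_{L^2}+\|\phi''+k^2\phi\|_{L^2}\big)
\]
uniformly in $k$. Thus $\|\tilde f\|_{L^\infty}\to0$. Together with \eqref{g-bound}, this shows that
\[
|w(x)|\le\frac{Ce^{-x}}{1+k}+o(1)\ \text{ on }[0,L],\qquad |w|=o(1)\ \text{ on }\Gamma' ,
\]
uniformly in $x$. Since $\|w\|_{L^\infty}=1$, the number $k$ stays bounded, and the maximum of $|w|$ is attained at bounded distance from the terminal vertex. A subsequence of $w$ then converges in $C^1_{\rm loc}(\R_+)$ to a nonzero solution of $\calL^0(\lambda)w=0$ with $\lambda\ge1$, $w'(0)=0$ and $|w|\le Ce^{-x}$. This contradicts Lemma \ref{lem-model} and completes the proof of Theorem \ref{thm-spec}.

\section{Asymptotic stability of edge-localized states}\label{sec-dyn}

We now prove Theorem \ref{thm-main}. Fix $\epsilon\ge\epsilon_0$ and rescale \eqref{nls} to $\Gamma_\epsilon$. From here on, constants may depend on $\epsilon$ and $U$, but not on the parameters $\delta$, $A$ and $T$ introduced below.

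Let $\rho=1$ on the core and $\rho_j(x)=e^{-x/4}$ on the half-lines. For $\omega$ near $1$, let $U_\omega$ be the curve of solutions of $-\Delta U_\omega+\omega U_\omega-2U_\omega^3=0$ with $U_1=U$. On each half-line, $U_\omega=\sqrt\omega\sech(\sqrt\omega\,x+a_j(\omega))$ with $a_j$ smooth. Hence
\begin{equation}\label{decay}
|\partial_\omega^nU_\omega|\le C\rho^3,\qquad n=0,1,2 .
\end{equation}
We write $V_\omega=\partial_\omega U_\omega$ and $V=V_1=-L_+^{-1}U$. By Theorem \ref{thm-spec}, $\langle U,V\rangle>0$.

\subsection{Idea of the proof}

The operator $L_+$ has one negative eigenvalue and no kernel, $L_-$ is nonnegative with kernel $\R U$, and the mass increases along the curve $U_\omega$. The standing wave is therefore orbitally stable \cite{GSS}. By this fact and the implicit function theorem, for every small $\delta$ and all initial data close enough to $U$ we can write, for $t\ge0$,
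\begin{equation}\label{decomp}
\Psi=e^{i\theta(t)}\big(U_{\omega(t)}+\eta\big),\qquad \eta=a+ib,\qquad \langle a,U_\omega\rangle=\langle b,V_\omega\rangle=0 .
\end{equation}
Here $\theta$ and $\omega$ are $C^1$, $a$ and $b$ are real, and $\|\eta(t)\|_{H^1}+|\omega(t)-1|\le\delta$. With $\sigma=\dot\theta-\omega$, the equation for $\eta$ is
\begin{equation}\label{eta}
i\eta_t+\Delta\eta-\dot\theta\eta+4U_\omega^2\eta+2U_\omega^2\bar\eta+N=\sigma U_\omega-i\dot\omega V_\omega,
\end{equation}
where $N=2U_\omega(\eta^2+2|\eta|^2)+2|\eta|^2\eta$. The local size of the perturbation is measured by
\[
X(t)=\|\rho\,\eta(t)\|_{L^2}\le\delta .
\]

At the frequency $\omega$ we have $L_-U_\omega=0$ and $L_+V_\omega=-U_\omega$. Differentiating the orthogonality conditions in \eqref{decomp}, we therefore find
\begin{align*}
\dot\omega\,\langle U_\omega-a,V_\omega\rangle&=\sigma\langle b,U_\omega\rangle-\langle\im N,U_\omega\rangle,\\
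\sigma\,\langle U_\omega+a,V_\omega\rangle&=\dot\omega\langle b,\partial_\omega V_\omega\rangle+\langle\re N,V_\omega\rangle .
\end{align*}
By \eqref{decay}, for small $\delta$ this gives
\begin{equation}\label{modulation}
|\sigma|+|\dot\omega|\le CX^2,\qquad |\dot\theta-1|\le C\delta .
\end{equation}

Let $A\ge8$. Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. On the half-lines put
\[
\zeta(x)=\vartheta(x)e^{-x/A},\qquad z_j=\zeta\eta_j,\qquad Y(t)^2=\sum_{j=1}^J\|z_j'(t)\|_{L^2(\R_+)}^2 .
\]
We shall prove the following two estimates for all $T\ge2$, provided that $A\delta$ is small.
\begin{align*}
&\textbf{Claim 1:}\qquad\int_0^TY^2dt\le CA\delta^2+C\int_0^TX^2dt,\\
&\textbf{Claim 2:}\qquad\int_0^TX^2dt\le CA\delta^2+C\big(A^{-1}+A^3\delta^2\big)\int_0^T(X^2+Y^2)\,dt .
\end{align*}

These claims imply Theorem \ref{thm-main}. Choosing first $A$ large and then $\delta$ small, we obtain $\int_0^\infty X^2dt\le CA\delta^2$. By \eqref{modulation}, $\omega(t)$ converges to a limit $\omega_+$. By \eqref{eta}, $\eta_t$ is bounded in the dual of $H^1$, so $X^2$ is Lipschitz in $t$ and therefore tends to zero. Since $\eta$ is bounded in $H^1$, it tends to zero uniformly on compact sets. Scaling back gives \eqref{conv}.

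\subsection{Proof of Claim 1}

On a half-line, whose index we omit, \eqref{eta} takes the form
\[
i\eta_t+\eta''-\dot\theta\eta+2|\eta|^2\eta=R,\qquad |R|\le C\rho^3\big(|\eta|+X^2\big).
\]
Let $\varphi(x)=\int_0^x\zeta^2$, so that $0\le\varphi\le\min\{x\vartheta^2,A\}$. Define
\[
I(t)=\im\int_0^\infty\varphi\,\bar\eta\,\eta'\,dx,\qquad |I|\le A\delta^2 .
\]
The virial identity reads
\begin{equation}\label{virial}
\dot I=2\int\varphi'|\eta'|^2-\frac12\int\varphi'''|\eta|^2-\int\varphi'|\eta|^4+\re\int\bar R\,(2\varphi\eta'+\varphi'\eta).
\end{equation}
Since $\varphi$ vanishes near the vertex, there are no boundary terms, and \eqref{virial} is justified for $H^1$ solutions by mollification in $x$. With $z=\zeta\eta$, the first two terms equal
\[
2\int|z'|^2+\int\big(\zeta\zeta''-(\zeta')^2\big)|\eta|^2 .
\]
The function $\zeta\zeta''-(\zeta')^2=e^{-2x/A}(\vartheta\vartheta''-(\vartheta')^2)$ is bounded and supported in $[1,2]$. The last integral is thus $\mathcal O(X^2)$.

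For the quartic term we argue as in \cite{KMM}. Let $Z=\int e^{2x/A}|z|^4$, which is finite because $e^{x/A}|z|\le|\eta|$. Integration by parts gives
\[
Z\le2A\int e^{2x/A}|z|^3|z'|\le2A\|\eta\|_{L^\infty}Z^{1/2}\|z'\|_{L^2}.
\]
Hence $\int\varphi'|\eta|^4\le Z+CX^2\le CA^2\delta^2Y^2+CX^2$.

For the last term in \eqref{virial} we use $\vartheta\eta'=e^{x/A}z'-(\vartheta'-\vartheta/A)\eta$. Since $A\ge8$, this implies
\[
\rho^3\,|2\varphi\eta'+\varphi'\eta|\le C\rho^2\big(|z'|+|\eta|\big),
\]
so that term is $\mathcal O(XY+X^2)$. Summing over the half-lines, we get for small $A\delta$
\[
\frac{d}{dt}\sum_{j=1}^JI_j\ge(2-CA^2\delta^2)Y^2-CXY-CX^2\ge Y^2-CX^2 .
\]
Integration over $[0,T]$ proves Claim 1.

\subsection{Proof of Claim 2}

We first turn Theorem \ref{thm-spec} into an inequality that is uniform in $\lambda$. Its constant does not depend on the size of the support.

\begin{proposition}\label{prop-uniform}
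For all $\lambda\in\R$ and all compactly supported pairs $w=(f,g)$ with components in $H^2_{\rm NK}(\Gamma_\epsilon)$,
\begin{equation}\label{uniform}
\|\rho w\|_{L^2}\le C\Big(\|\calL(\lambda)w\|_{L^1}+\|\calL(\lambda)w\|_{L^2}+|\langle f+g,U\rangle|+|\langle f-g,V\rangle|\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may take $w$ real and $\lambda\ge0$. Suppose that there are sequences $\lambda_n\ge0$ and $w_n$ with $\|\rho w_n\|_{L^2}=1$ for which the bracket in \eqref{uniform} tends to zero. Put $k_n=\sqrt{\lambda_n-1}\in[0,\infty)\cup i[0,1]$. Then $w_n$ solves \eqref{system} with $k=k_n$, where the sources $S_{1,n}$ and $S_{2,n}$ now also include the components of $\calL(\lambda_n)w_n$. These sources are bounded in $L^1\cap L^2$. In particular $\|g_n\|_{L^2}\le C/(1+\lambda_n)$.

Because the support is compact, \eqref{volterra} holds on every half-line when $k_n>0$. For the same reason we have, for every $k_n$, the second representation
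\begin{equation}\label{green}
f_{n,j}(x)=f_{n,j}(0)e^{ik_nx}+\int_0^\infty\frac{\sin(k_n\min\{x,y\})}{k_n}\,e^{ik_n\max\{x,y\}}S_{1,n}(y)\,dy .
\end{equation}
The kernel in \eqref{green} is bounded in modulus by $\min\{x,y\}$, and it is understood as $\min\{x,y\}$ when $k_n=0$.

Suppose first that $\lambda_n\to\infty$. By \eqref{volterra}, $k_n|f_{n,j}|+|f_{n,j}'|\le C$ on the half-lines. By Assumption \ref{ass}, the $L^2$ norm of $f_n$ on the core is then $\mathcal O(k_n^{-\gamma})$. Thus $\|\rho w_n\|_{L^2}\to0$, which is a contradiction.

Otherwise we may assume that $\lambda_n\to\lambda<\infty$. The equations bound $w_n$ in $H^2$ on bounded parts of the edges. Along a subsequence, $w_n$ converges locally in $C^1$ to a solution $w$ of $\calL(\lambda)w=0$. By \eqref{green}, $|f_{n,j}(x)|\le C(1+x)$, and $g_n$ is bounded in $L^2$. Hence $\rho w_n\to\rho w$ in $L^2$. Consequently $w\ne0$, $\langle f-g,V\rangle=0$, and $S_{1,n}\to S_1=4U^2f+2U^2g$ in $L^1$. Moreover $g\in H^2$, and $e^{x}S_1\in L^1\cap L^2$ on the half-lines.

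We now pass to the limit in \eqref{volterra} if $\lambda>1$, and in \eqref{green} if $\lambda\le1$. We find that $f\in L^2$ if $\lambda\ne1$, and that $f$ is bounded if $\lambda=1$. For $\lambda>0$ this contradicts Theorem \ref{thm-spec}. For $\lambda=0$ we get $f+g\in\ker L_+=\{0\}$ and $f-g\in\ker L_-=\R U$. Since $\langle f-g,V\rangle=0$ and $\langle U,V\rangle>0$, this forces $w=0$, which is again a contradiction.
\end{proof}

Let $\chi$ be a smooth cutoff with values in $[0,1]$. We take it equal to $1$ on the core and for $x\le A$ on the half-lines, and equal to $0$ for $x\ge2A$, with $|\chi'|\le C/A$ and $|\chi''|\le C/A^2$. Its support $\Omega$ has total length at most $CA$. For $x\ge2$ we have $\eta_j=e^{x/A}z_j$, and $|z_j(x)|\le\sqrt x\,Y$. Therefore
\begin{equation}\label{poincare}
\|\eta\|_{L^2(\Omega)}\le C(X+AY),\qquad \|\eta_j'\|_{L^2(A,2A)}\le CY,\qquad \|\rho(1-\chi)\eta\|_{L^2}\le CA^{-1}Y .
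\end{equation}

By \eqref{eta}, the function $u=\chi\eta$ satisfies
\begin{equation}\label{u-eq}
iu_t+\Delta u-u+4U^2u+2U^2\bar u=G,
\end{equation}
where
\[
G=2\chi'\eta'+\chi''\eta+\chi\big[(\dot\theta-1)\eta-(U_\omega^2-U^2)(4\eta+2\bar\eta)-N+\sigma U_\omega-i\dot\omega V_\omega\big].
\]
The source $G$ is supported in $\Omega$, and \eqref{modulation} and \eqref{poincare} give
\begin{equation}\label{G-bound}
\|G\|_{L^2}\le C(A^{-1}+A\delta)(X+Y).
\end{equation}
By \eqref{decomp},
\[
|\langle u+\bar u,U\rangle|=2|\langle a,\chi U-U_\omega\rangle|,\qquad |\langle u-\bar u,V\rangle|=2|\langle b,\chi V-V_\omega\rangle| .
\]
Hence \eqref{decay} yields
\begin{equation}\label{almost}
|\langle u+\bar u,U\rangle|+|\langle u-\bar u,V\rangle|\le C(A^{-1}+\delta)X .
\end{equation}

Let $\psi(t)$ be the continuous function that vanishes outside $[0,T]$, equals $1$ on $[1,T-1]$, and is linear in between. Put $W=\psi\,(u,\bar u)$ and $H=-\psi G-i\dot\psi u$. Denote by $\widehat W(\lambda)=\int e^{i\lambda t}W(t)\,dt$ the Fourier transform in time. Equation \eqref{u-eq} and its conjugate give
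\[
\calL(\lambda)\widehat W(\lambda)=\big(\widehat H(\lambda),\widehat{\bar H}(\lambda)\big),\qquad\lambda\in\R,
\]
in the dual of $H^1$. The right side belongs to $L^2$, so $\widehat W(\lambda)\in H^2_{\rm NK}$. Both sides are supported in $\Omega$, where $\|\cdot\|_{L^1}^2\le CA\|\cdot\|_{L^2}^2$.

We apply Proposition \ref{prop-uniform} to $\widehat W(\lambda)$, square, and integrate in $\lambda$. Plancherel's theorem, together with \eqref{G-bound} and \eqref{almost}, gives
\[
\int\psi^2\|\rho u\|_{L^2}^2dt\le CA\delta^2+CA(A^{-1}+A\delta)^2\int_0^T(X^2+Y^2)\,dt .
\]
Finally, $X\le\|\rho u\|_{L^2}+CA^{-1}Y$ by \eqref{poincare}, and $\int_0^T(1-\psi^2)X^2dt\le2\delta^2$. This proves Claim 2 and completes the proof of Theorem \ref{thm-main}.

\section{Examples}\label{sec-ex}

By Lemma \ref{lem-ground} and Theorem \ref{thm-main}, all ground states of large mass are asymptotically stable whenever $\Gamma$ has a pendant edge and Assumption \ref{ass} holds for each pendant edge. Examples \ref{ex-tree} and \ref{ex-cycles} verify this for the classes (a) and (b), and so prove Theorem \ref{thm-ground}. We return to the unscaled graph $\Gamma$, and constants now depend only on $\Gamma$.

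Let $f$ and $k$ be as in Assumption \ref{ass}, and denote the large bracket in \eqref{obs} by $F$. For a bounded edge $e$ of length $\ell_e$, put
\[
m_e=\sup_e\big[(1+k)|f|+|f'|\big].
\]
Then $\|f\|_{L^2(K)}\le C(1+k)^{-1}\max_em_e$. If $v$ is either endpoint of $e$, variation of constants gives
\begin{equation}\label{cauchy}
m_e\le C\big[(1+k)|f(v)|+|\partial_ef(v)|+F\big].
\end{equation}

\begin{lemma}\label{lem-forest}
Let $\calR$ be a set of bounded edges that contains no cycle and no path between two terminal vertices of $\Gamma$. Then
\[
\max_{e\in\calR}m_e\le C\Big(F+\max_{e\notin\calR}m_e\Big),
\]
where the maximum over the empty set is zero.
\end{lemma}

\begin{proof}
If $\calR$ is not empty, it is a forest with a leaf $v$ that is not a terminal vertex of $\Gamma$. Let $e\in\calR$ be the edge at $v$. The other edges at $v$ are half-lines or lie outside $\calR$. By \eqref{nk}, their Cauchy data at $v$ determine $f(v)$ and $\partial_ef(v)$, so \eqref{cauchy} bounds $m_e$. We remove $e$ from $\calR$ and repeat the argument.
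\end{proof}

\begin{example}\label{ex-tree}
Let $\Gamma$ be a tree with exactly one pendant edge. Lemma \ref{lem-forest} applies to the set of all bounded edges and gives $m_e\le CF$. Assumption \ref{ass} therefore holds with $\gamma=1$ for all edge lengths. The simplest case is the $\mathcal T$-graph, which is a line with one pendant edge attached.
\end{example}

\begin{example}\label{ex-cycles}
Let $\Gamma$ be as in Theorem \ref{thm-ground}(b). For instance, take any finite connected simple graph, attach a half-line to each vertex, and add one pendant edge. Put
\[
s_e(k)=(1+k)\,\frac{|\sin 2k\ell_e|}{k},\qquad s_e(0)=2\ell_e .
\]
Given $c_0\in(0,1]$, call $e$ \emph{resonant at $k$} if $s_e(k)<c_0(1+k)^{-2/3}$.

For almost all lengths there is $c_0$ such that at most two edges are resonant at any $k\ge0$. Indeed, if there is no such $c_0$, then there are three edges, of lengths $\ell_1,\ell_2,\ell_3$, and a sequence $k_n$ along which $(1+k_n)^{2/3}s_e(k_n)\to0$ for all three. If $k_n$ has a finite limit point, this point is positive and the three lengths are commensurate. If $k_n\to\infty$, let $m$ be the integer nearest to $2k_n\ell_1/\pi$. We obtain infinitely many $m$ with
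\[
{\rm dist}(m\ell_i/\ell_1,\mathbb Z)\le m^{-2/3},\qquad i=2,3 .
\]
Since $\sum m^{-4/3}<\infty$, the Borel--Cantelli lemma confines the lengths to a null set.

Fix lengths outside these null sets. Every non-terminal vertex $v$ carries a half-line, so $(1+k)|f(v)|\le F$. On a bounded edge $e=[0,\ell_e]$,
\begin{equation}\label{transfer}
f(\ell_e)=f(0)\cos k\ell_e+f'(0)\,\frac{\sin k\ell_e}{k}+\mathcal O\Big(\frac{F}{1+k}\Big).
\end{equation}
Both $|\cos k\ell_e|$ and $(1+k)|\sin k\ell_e|/k$ are at least $c\,s_e(k)$. Suppose that $e\neq e_0$ is not resonant. If $e$ is not pendant, we solve \eqref{transfer} for $f'(0)$. If $e$ is pendant with terminal vertex at $0$, then $f'(0)=0$ and we solve for $f(0)$. In both cases \eqref{cauchy} gives
\begin{equation}\label{nonres}
m_e\le C(1+k)^{2/3}F .
\end{equation}

Let $\calR$ consist of $e_0$ and the resonant edges. It has at most three edges, and at most two of them are not pendant. By the hypotheses on $\Gamma$, it contains no cycle and no path between two terminal vertices. Lemma \ref{lem-forest} extends \eqref{nonres} to all bounded edges. Hence Assumption \ref{ass} holds with $\gamma=1/3$ for every choice of the pendant edge $e_0$.
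\end{example}

\begin{example}
We conclude with the limits of our results.
\begin{itemize}
\item If $e_0$ is attached to a single half-line at a vertex of degree two, then $\Gamma=\R_+$. Assumption \ref{ass} still holds, but $\beta=0$ in Lemma \ref{lem-profile} and $w_*$ is a resonance. The conclusion of Theorem \ref{thm-main} fails because of the breathers mentioned in the introduction. The presence of a branching vertex is therefore essential.

\item If $\Gamma$ has a loop, a full period of a sine wave on the loop, extended by zero, violates \eqref{obs}. Parts (1) and (2) of Theorem \ref{thm-spec} remain valid on such a graph, but we do not decide asymptotic stability.

\item We do not treat ground states of small or moderate mass, nor states localized on looping or internal edges, such as the ground state of the tadpole graph. Internal modes are expected in these cases, and their decay would require a nonlinear Fermi golden rule.
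\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{AST15} R. Adami, E. Serra, and P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 743--761.

\bibitem{AST16} R. Adami, E. Serra, and P. Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. \textbf{271} (2016), 201--223.

\bibitem{AST19} R. Adami, E. Serra, and P. Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~5.

\bibitem{BMP} G. Berkolaiko, J.~L. Marzuola, and D.~E. Pelinovsky, \emph{Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C \textbf{38} (2021), 1295--1335.

\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

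\bibitem{CFN} C. Cacciapuoti, D. Finco, and D. Noja, \emph{Ground state and orbital stability for the NLS equation on a general starlike graph with potentials}, Nonlinearity \textbf{30} (2017), 3271--3303.

\bibitem{CN} M. Caliaro and D. Noja, \emph{Confinement and orbital stability of solitons of the NLS equation on metric graphs}, arXiv:2603.09775.

\bibitem{CG} M. Coles and S. Gustafson, \emph{A degenerate edge bifurcation in the 1D linearized nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 2991--3009.

\bibitem{CM19} S. Cuccagna and M. Maeda, \emph{On stability of small solitons of the 1-D NLS with a trapping delta potential}, SIAM J. Math. Anal. \textbf{51} (2019), 4311--4331.

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$}, arXiv:2404.14287.

\bibitem{CP} S. Cuccagna and D.~E. Pelinovsky, \emph{The asymptotic stability of solitons in the cubic NLS equation on the line}, Appl. Anal. \textbf{93} (2014), 791--822.

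\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{KNP} A. Kairzhan, D. Noja, and D.~E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

\bibitem{KP} A. Kairzhan and D.~E. Pelinovsky, \emph{Multi-pulse edge-localized states on quantum graphs}, arXiv:2105.11938.

\bibitem{Kaup} D.~J. Kaup, \emph{Perturbation theory for solitons in optical fibers}, Phys. Rev. A \textbf{42} (1990), 5689--5694.

\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. \textbf{24} (2022), 2133--2167.

\bibitem{Li} Y. Li, \emph{Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation}, arXiv:2510.17763.

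\bibitem{LL} Y. Li and J. L\"uhrmann, \emph{Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation under even perturbations}, arXiv:2408.15427.

\bibitem{LZ} Z. Li and L. Zhao, \emph{Asymptotic stability of solitons to nonlinear Schr\"odinger equations on star graphs}, arXiv:1503.06105.

\bibitem{Martel} Y. Martel, \emph{Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode}, Probab. Math. Phys. \textbf{3} (2022), 839--867.

\bibitem{MMS} S. Masaki, J. Murphy, and J. Segata, \emph{Asymptotic stability of solitary waves for the 1d NLS with an attractive delta potential}, arXiv:2008.11645.

\bibitem{Noja} D. Noja, \emph{Nonlinear Schr\"odinger equation on graphs: recent results and open problems}, Philos. Trans. R. Soc. A \textbf{372} (2014), 20130002.

\bibitem{Rialland} G. Rialland, \emph{Asymptotic stability of solitary waves for the 1D near-cubic non-linear Schr\"odinger equation in the absence of internal modes}, arXiv:2310.01019.

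\end{thebibliography}

\end{document}
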